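\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\ld}{\backslash}
\newcommand{\up}{_{\uparrow}}
\newcommand{\dn}{_{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Groupoid representation for regular residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenei represented the odd and the even involutive commutative residuated chains by direct systems of abelian $o$-groups. We remove commutativity from this theorem, without assuming cyclicity; the groups then have to be replaced by groupoids. We also remove involutivity and the odd or even condition, retaining only one of their consequences, von Neumann regularity. Regular totally ordered monoids correspond one-to-one to direct systems of ordered groupoids over a coloured chain. We determine the systems that yield residuated chains, and all dualizing elements of these chains. Regularity is also necessary for a representation of this kind.
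\end{abstract}

\maketitle

\section{Introduction}

S.~Jenei proved in \cite{Jenei} that odd and even involutive FL$_e$-chains are in one-to-one correspondence with bunches of layer groups, which are direct systems of abelian $o$-groups with some additional structure. This extended Dunn's description of finite Sugihara chains \cite{Dunn}, and it was later lifted to a categorical equivalence \cite{JeneiCat}. We generalize Jenei's theorem in two ways.

First, we drop commutativity. We represent \emph{all} odd or even involutive FL-chains, cyclic or not. Such a chain need not be a union of groups, so direct systems of groups no longer suffice. Direct systems of groupoids do, and we call the resulting objects bunches of layer groupoids. The chain is non-cyclic for one of exactly two reasons, both visible in its bunch.

Second, we replace the remaining algebraic hypotheses by the weakest possible one. We show that every odd or even involutive FL-chain is \emph{regular}: each $x$ satisfies $xyx=x$ for some $y$. We then represent every regular residuated chain, involutive or not, and find all of its dualizing elements. Besides Jenei's chains, this class contains all $o$-groups and all idempotent residuated chains. It also contains involutive chains that are neither odd nor even under any choice of the falsum constant. Every algebra built from a bunch is regular, so the class cannot be enlarged further.

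In the commutative case, odd and even involutive chains were also studied, under the name of doms, by Fornasiero and Mamino \cite{FM}, who related them to cuts of abelian $o$-groups. Decompositions along local units have since been developed for balanced residuated semigroups \cite{BGJPS} and for local-unit-aligned ordered semigroups \cite{JeneiLUA}. In a residuated monoid both approaches require $x\ld x=x/x$, which may fail in our chains. The closest noncommutative work is due to Wang \cite[Appendix~B]{Wang}. On the way to a densification theorem, he views an element of an odd \emph{cyclic} chain as an arrow between its two local identities, moves such arrows to common identities, and distinguishes two kinds of layers. Our aim is a classification, and we assume neither oddness nor cyclicity.

Idempotent residuated chains were described by Gil-F\'erez, Jipsen and Metcalfe \cite{GJM} and by Fussner and Galatos \cite{FG}. Their non-commuting pairs of idempotents reappear below as the colours $L$ and $R$, and our blocks of these colours are related to the crowns of \cite{FG}.

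Totally ordered regular semigroups were investigated by Sait\^o \cite{Saito63}, who gave structure theorems in the completely regular case \cite{Saito64} and in the inverse case \cite{Saito71}. Section~\ref{secBunch} overlaps with that work, and we claim no novelty for these two special cases. We also use the least inverse congruence of an orthodox semigroup \cite{Howie} and the Ehresmann--Schein--Nambooripad correspondence between inverse semigroups and groupoids \cite{Lawson}. Our order is a signed version of the directed lexicographic order of \cite{Jenei}.

\section{Preliminaries}

A \emph{tomonoid} is a monoid $(X,\cdot,t)$ with a total order for which multiplication is isotone in both arguments. It is a \emph{residuated chain} if
\[
x\ld z=\max\{y:xy\le z\}\qquad\text{and}\qquad z/x=\max\{y:yx\le z\}
\]
exist for all $x,z$. Given $f\in X$, put $x^r=x\ld f$ and $x^\ell=f/x$, and call $f$ \emph{dualizing} if $x^{r\ell}=x=x^{\ell r}$ for all $x$. An \emph{involutive FL-chain} is a residuated chain with a distinguished dualizing element $f$, the falsum constant. It is \emph{cyclic} if $x^r=x^\ell$ for all $x$, \emph{odd} if $f=t$, and \emph{even} if $f$ is the lower cover of $t$. The subscript in FL$_e$ indicates commutativity. The upper and lower covers of an element $u$ of a chain, when they exist, are written $u\up$ and $u\dn$. An idempotent $e$ is \emph{positive} if $e\ge t$ and \emph{negative} if $e<t$. The \emph{opposite} of a statement is obtained by reversing all products.

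\begin{lemma}\label{dualizing}
In a residuated chain, $f$ is dualizing if and only if $x\mapsto x^r$ is bijective. If $f$ is dualizing and $k$ is invertible, then $fk$ is dualizing.
\end{lemma}

\begin{proof}
Since $y\le x^r$ is equivalent to $x\le y^\ell$, we have $x^{r\ell r}=x^r$. So if $x\mapsto x^r$ is bijective, then $x\mapsto x^\ell$ is its inverse. The converse is clear, and the last claim follows from $x\ld(fk)=x^rk$.
\end{proof}

A semigroup is \emph{regular} if for each $x$ there is a $y$ with $xyx=x$. Then each $x$ has an \emph{inverse} $\bar x$, satisfying $x\bar xx=x$ and $\bar xx\bar x=\bar x$. Inverses need not be unique, and $\bar x$ denotes any one of them. In a tomonoid, with $e=x\bar x$ and $e'=\bar xx$,
\begin{equation}\label{iso}
\begin{array}{l}
y\mapsto xy\ \text{ is an order isomorphism } e'X\to eX\text{ sending $e'$ to $x$},\\[2pt]
y\mapsto \bar xyx\ \text{ is an isomorphism of tomonoids } eXe\to e'Xe'.
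\end{array}
\end{equation}
The inverse maps are $y\mapsto\bar xy$ and $y\mapsto xy\bar x$. An \emph{inverse semigroup} is a regular semigroup with unique inverses. We need the following classical result.

\begin{theorem}[{\cite[Section 6.2]{Howie}}]\label{orthodox}
Let $S$ be a regular semigroup whose set $E$ of idempotents is closed under multiplication, and put $E(e)=\{q\in E: eqe=e,\ qeq=q\}$ for $e\in E$. Then $S$ has a congruence $\gamma$ such that $S/\gamma$ is an inverse semigroup and the class of each $x\in S$ is $[x]=E(x\bar x)\,x\,E(\bar xx)$.
\end{theorem}

In particular $[e]=E(e)$ for $e\in E$. If $[x]$ is idempotent, then $[x]=[x\bar x]$, and so $x\in E$.

Section~\ref{secReg} shows that odd and even involutive chains are regular. Section~\ref{secBunch} represents regular tomonoids by bunches. Sections~\ref{secRes} and~\ref{secInv} single out the residuated and the involutive ones, and Section~\ref{secMain} contains the main theorem.

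\section{Regularity and idempotent elements}\label{secReg}

\begin{theorem}\label{regular}
Every odd or even involutive FL-chain is regular.
\end{theorem}

\begin{proof}
We use that $f\le t$, and that $z>f$ implies $z\ge t$. If $x^r<x^\ell$, then $xx^\ell\ge t\ge x^\ell x$, so $x\le xx^\ell x\le x$. The case $x^\ell<x^r$ is opposite.

Let $x^r=x^\ell=x'$. For every $z$, then, $xz\le f$ is equivalent to $zx\le f$, and $x'z\le f$ is equivalent to $z\le x$. Put $y=(xx'x)^r$. From $x(x'xy)\le f$ we get $(x'xy)x\le f$, hence $xyx\le x$. If $xy\ge t$, then $xyx=x$. Otherwise $xy\le f$, that is, $(xx'x)^r\le x^r$. In this case $x\le xx'x\le fx\le x$.
\end{proof}

\begin{lemma}\label{idem}
Let $X$ be a tomonoid with set of idempotents $E$.
\begin{enumerate}
\item If $e,q\in E$, then $eq\in\{e,q\}$. If both are positive, then $eq=\max(e,q)$. If both are negative, then $eq=\min(e,q)$.
\item The sets $Q=\{x:x\le x^2\}$ and $Q'=\{x:x^2\le x\}$ are submonoids, $Q\cup Q'=X$ and $Q\cap Q'=E$. Moreover, $Q\setminus E$ consists of the non-idempotent elements above $t$.
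\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\le e\le q$, then $eq$ and $qe$ lie between $tq=q$ and $qq=q$. The negative case is dual. Let $e<t\le q$. If $eq\le t$, then $e\le eq=e(eq)\le e$. If $eq\ge t$, then $q\ge eq=(eq)q\ge q$. The product $qe$ is treated in the opposite way.

(2) Clearly $Q=\{x:x\ge t\}\cup E$. If $x\ge t$ and $e\in E$, then $xexe\ge xe$ and $exex\ge ex$. Together with (1), this shows that $Q$ is a submonoid. The argument for $Q'$ is dual, and the rest is immediate.
\end{proof}

\section{Regular tomonoids vs.\ bunches of layer groupoids}\label{secBunch}

\begin{definition}
Let $\kappa$ be a chain with least element $o$; its elements are called \emph{levels}. Let $G$ be a groupoid with object set $\kappa$, objects being identified with their identity arrows. An arrow $g$ has two \emph{ends}, its domain $d(g)$ and its codomain $c(g)$, and it is a \emph{loop} if they coincide. The composite $gh$ is defined when $c(g)=d(h)$. The \emph{layer} at $u$ is $G_u=\{g:d(g)=u\}$.

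A \emph{direct system of groupoids} consists of $\kappa$, $G$ and \emph{transitions} $\varsigma_{u\to w}:G_u\to G_w$ for $u\le w$, written $g\mapsto g^w$, such that for $g\in G_u$ and $u\le v\le w$:
\begin{itemize}
\item[(G1)] $g^u=g$, $(g^v)^w=g^w$ and $u^w=w$;
\item[(G2)] $c(g^w)\ge c(g)$, and $(gh)^w=g^w\,h^{c(g^w)}$ whenever $c(g)=d(h)$.
\end{itemize}
We call $g^w$ an \emph{image} of $g$, and $g$ a \emph{lift} of $g^w$. They are \emph{proper} if $w>u$.
\end{definition}

By these axioms, the inverse of an image of $g$ is an image of $g^{-1}$. The map $\theta_g(w)=c(g^w)$ is isotone and has the inverse $\theta_{g^{-1}}$. So it is an order isomorphism from $\{w:w\ge d(g)\}$ onto $\{w:w\ge c(g)\}$.

Composition extends to all pairs of arrows as follows. A \emph{matching} of a sequence of arrows is a composable sequence of their images. Matchings are ordered by the domain of their first term. A pair $(g,h)$ has a least matching, whose middle object is $\max(c(g),d(h))$, and we let $gh$ be its composite. By (G2), the images of $gh$ are exactly the composites of the matchings of $(g,h)$. Hence both $(gh)k$ and $g(hk)$ are the composite of the least matching of $(g,h,k)$.

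Thus $G$ becomes an inverse monoid with unit $o$ and set of idempotents $\kappa$, in which $uv=\max(u,v)$ and $g^w=wg$. Conversely, every inverse monoid whose idempotents form a chain arises in this way from a unique direct system, with $d(g)=gg^{-1}$ and $c(g)=g^{-1}g$. This is the Ehresmann--Schein--Nambooripad theorem \cite[Section 4.1]{Lawson} in the case of a chain.

For $w=\max(d(g),d(h))$ we have $g^{-1}h=(g^w)^{-1}h^w$. Therefore
\begin{equation}\label{compar}
g^{-1}h\in\kappa\iff\text{one of $g,h$ is an image of the other.}
\end{equation}
The right-hand side is preserved by inversion. Consequently $gh\in\kappa$ if and only if $hg\in\kappa$.

\begin{definition}
A \emph{bunch of layer groupoids}, or briefly a \emph{bunch}, $\G$ is a direct system of groupoids together with a set $P\subseteq G$ and a partition of $\kappa\setminus\{o\}$ into four possibly empty \emph{colours} $\kappa_+,\kappa_-,\kappa_L,\kappa_R$, such that
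\begin{itemize}
\item[(G3)] $P\cup P^{-1}=G$, $P\cap P^{-1}=\kappa$, $PP\subseteq P$, and $gh\in P$ implies $hg\in P$;
\item[(G4)] the two ends of a proper image have the same colour, and no arrow joins a level in $\kappa_L$ to a level in $\kappa_R$.
\end{itemize}
The arrows in $P\setminus\kappa$ are called \emph{positive}, and their inverses \emph{negative}. An isomorphism of bunches is an isomorphism of groupoids preserving the order of the levels, the transitions, $P$ and the colours.
\end{definition}

Each layer is totally ordered by letting $g\le h$ if $g^{-1}h\in P$. The loops at $u$ then form an $o$-group. The transitions are isotone, since $g^{-1}wh=(g^{-1}wg)(g^{-1}h)$. If all arrows are loops, then (G4) is vacuous, and (G1)--(G3) just describe a direct system of $o$-groups.

\begin{definition}
Given a bunch $\G$, define index sets $I_u$ and $J_u$ by Table~\ref{tabIndex}, and put
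\[
X_\G=\{(i,g,j):g\in G,\ i\in I_{d(g)},\ j\in J_{c(g)}\}.
\]
\begin{table}[ht]
\caption{}\label{tabIndex}
\begin{tabular}{c|ccccc}
 & $u=o$ & $u\in\kappa_+$ & $u\in\kappa_-$ & $u\in\kappa_L$ & $u\in\kappa_R$\\ \hline
$I_u$ & $\{0\}$ & $\{1\}$ & $\{-1\}$ & $\{-1,1\}$ & $\{0\}$\\
$J_u$ & $\{0\}$ & $\{1\}$ & $\{-1\}$ & $\{0\}$ & $\{-1,1\}$
\end{tabular}
\end{table}

We say that $x=(i,g,j)$ lies \emph{over} $g$, and we write $[x]=g$, $d(x)=d(g)$, $c(x)=c(g)$, $i(x)=i$, $j(x)=j$ and $\eps(x)=i+j$. For $x=(i,g,j)$ and $y=(k,h,l)$ put
\begin{equation}\label{product}
xy=\begin{cases}
(i,gh,j)&\text{if }c(g)>d(h),\\
(i,gh,l)&\text{if }c(g)=d(h),\\
(k,gh,l)&\text{if }c(g)<d(h),
\end{cases}
\end{equation}
and let $x<y$ if one of the following holds:
\begin{itemize}
\item[(O1)] $g^{-1}h$ is positive;
\item[(O2)] $g=h$ and $\eps(x)<\eps(y)$;
\item[(O3)] $h$ is a proper image of $g$ and $\eps(y)>0$;
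\item[(O4)] $g$ is a proper image of $h$ and $\eps(x)<0$.
\end{itemize}
\end{definition}

Reversing the composition of arrows and interchanging $\kappa_L$ and $\kappa_R$ gives the \emph{opposite bunch}. By (G3), $g^{-1}h$ is positive if and only if $hg^{-1}$ is. Hence the opposite bunch yields $X_\G$ with the reversed product and the same order, and each statement below may also be used in its opposite form.

\begin{lemma}\label{construct}
For every bunch $\G$, $X_\G$ is a regular tomonoid with unit $t=(0,o,0)$.
\end{lemma}

\begin{proof}
\emph{The monoid.} The product is well defined by (G4), and $t$ is its unit. Call a factor of a product \emph{unmoved} if its arrow occurs unchanged in the least matching. Rule \eqref{product} takes the left index from the first unmoved factor and the right index from the last one.

Consider $(x_1x_2)x_3$. If $x_1x_2$ is unmoved, then $x_1$ and $x_2$ are moved or unmoved in the triple exactly as in the pair. Otherwise $x_3$ is the only unmoved factor of the triple. So $(x_1x_2)x_3$ obeys the same rule with respect to the triple. By the opposite argument $x_1(x_2x_3)$ does too, which proves associativity. Every element over $[x]^{-1}$ is an inverse of $x$.

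\emph{The order.} By (G4), there are at most two elements over any arrow, and if there are two, they differ in exactly one index. Also $\eps(x)\ne0$ whenever $[x]$ is a proper image. Together with \eqref{compar}, this shows that exactly one of $x<y$, $x=y$, $y<x$ holds.

Order $G_w\times\mathbb Z$ lexicographically. Put $\rho_w(x)=([x],\eps(x))$ if $w=d(x)$, and $\rho_w(x)=([x]^w,0)$ if $w>d(x)$. If $x<y$, then $\rho_w(x)<\rho_w(y)$ for $w=\max(d(x),d(y))$, and $\rho_w(x)\le\rho_w(y)$ for all larger $w$. Now let $x<y<z$, and let $w$ be the largest of the three domains. Then $\rho_w(x)\le\rho_w(y)\le\rho_w(z)$, with at least one inequality strict. This rules out $z\le x$, so the order is transitive.

\emph{Isotonicity.} By symmetry it suffices to show that $x<y$ implies $zx\le zy$. Put $g=[x]$, $h=[y]$, $v=c(z)$ and $w=\max(v,d(g),d(h))$. Then $g^w\le h^w$ and $[zx]^{-1}[zy]=g^{-1}vh=(g^w)^{-1}h^w$. So $zx<zy$ if $g^w\neq h^w$.

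Assume $g^w=h^w$. If $d(g),d(h)<v$, then $zx=zy$. Otherwise one of (O2)--(O4) holds for $x,y$. Under (O2) we have $i(x)\le i(y)$ and $j(x)\le j(y)$, and \eqref{product} preserves these inequalities. Under (O3) we have $d(h)=w$, and there are two cases.
\begin{itemize}
\item If $w>v$, then $[zy]$ is a proper image of $[zx]$ and $\eps(zy)=\eps(y)>0$. Hence $zx<zy$.
\item If $w=v$, then $zx=(i(z),[zy],j(z))$ and $zy=(i(z),[zy],j(y))$. Both right indices lie in $J_v$. So either they are equal, or $v\in\kappa_R$ and $j(y)=\eps(y)=1\ge j(z)$.
\end{itemize}
Case (O4) is dual.
\end{proof}

\begin{lemma}\label{decompose}
Every regular tomonoid $X$ has a canonically associated bunch $\G_X$, and $X\cong X_{\G_X}$. For every bunch $\G$ we have $\G_{X_\G}\cong\G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{idem}(1) and Theorem~\ref{orthodox}, $G=X/\gamma$ is an inverse monoid whose idempotents form a chain $\kappa$. We regard it as a direct system of groupoids, and write $d(x)$ and $c(x)$ for the ends of $[x]$. The \emph{level} of an idempotent $e\in X$ is $[e]$.

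\emph{The colours.} If $[e]<[q]$, then $eq=qe=q$. Distinct idempotents of the same level do not commute, so one of them is positive and the other is negative. In particular, $t$ is the only idempotent of level $o$. Every other level $u$ carries one of the following:
\begin{itemize}
\item a single positive idempotent;
\item a single negative idempotent;
\item a pair $p,n$ with $pn=p$ and $np=n$;
\item a pair $p,n$ with $pn=n$ and $np=p$.
\end{itemize}
Put $u$ into $\kappa_+$, $\kappa_-$, $\kappa_L$ or $\kappa_R$, respectively.

If $[q]>[e]$, then $q=qe$, so $q$ is positive if and only if $q>e$. Let $g=[x]$ and $w>d(g)$. By \eqref{iso}, it follows that
\begin{equation}\label{signs}
\begin{array}{l}
q\mapsto\bar xqx\text{ maps the idempotents of level $w$ bijectively onto}\\
\text{those of level $c(g^w)$, preserving products and signs.}
\end{array}
\end{equation}
This gives the first half of (G4).

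\emph{The set $P$.} By Lemma~\ref{idem}(2) and Theorem~\ref{orthodox}, $Q$ and $Q'$ are unions of $\gamma$-classes. Put $P=\{[x]:x\in Q\}$. If $x\in Q\setminus E$, then $x>t$, so $\bar x=\bar xx\bar x\ge\bar x^2$ and $\bar x\in Q'$. Inverses of idempotents are idempotent. With the dual statement we obtain $P^{-1}=\{[x]:x\in Q'\}$, and the first three parts of (G3) follow.

If $[xy]\in\kappa$, then $[yx]\in\kappa$. If $[xy]\in P\setminus\kappa$, then $yx>t$, because otherwise $(xy)^2=x(yx)y\le xy$. Thus (G3) holds.

\emph{Coordinates.} Suppose $d(x)\in\kappa_L$. Then $x\bar x$ is the only idempotent of level $d(x)$ in $xX$, since any such $q$ satisfies $q=x\bar xq=x\bar x$. Let $i(x)=\pm1$ be its sign. If $d(x)\notin\kappa_L$, let $i(x)$ be the only element of $I_{d(x)}$. Define $j(x)$ in the opposite way, using $\bar xx$ when $c(x)\in\kappa_R$.

The class $[x]$ consists of the elements $y=exe'$, where $e$ and $e'$ are idempotents of levels $d(x)$ and $c(x)$. If $d(x)\notin\kappa_L$, then $ex=ex\bar xx=x$. If $d(x)\in\kappa_L$, then $y\bar x$ is an idempotent of level $d(x)$ in $eX$. It therefore equals $e$, and $i(y)$ is the sign of $e$. The opposite statements hold for $e'$. Hence $x\mapsto(i(x),[x],j(x))$ is a bijection onto the set of triples, and we identify $X$ with that set.

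\emph{The product.} If $c(x)\ge d(y)$, then $d(xy)=d(x)$ and $xyX\subseteq xX$, so $i(xy)=i(x)$. If $c(x)<d(y)$, then $x(y\bar y)\bar x$ is an idempotent of level $d(xy)$ in $xyX$. Applying \eqref{signs} to $\bar x$ gives $i(xy)=i(y)$. Together with the opposite statements, this is \eqref{product}.

Suppose that an arrow $g$ goes from $\kappa_L$ to $\kappa_R$. Let $n<p$ and $n'<p'$ be the idempotents at its domain and codomain. Put $z=(1,g,1)$, $x=zn'=(1,g,-1)$ and $y=nz=(-1,g,1)$, so that $x,y<z$. Then $px=x<z=py$ gives $x<y$, while $yp'=y<z=xp'$ gives $y<x$. This contradiction completes the proof of (G4).

\emph{The order.} It suffices to show that each of (O1)--(O4) implies $x<y$ in $X$. Under (O1), $\bar xy$ is a non-idempotent element above $t$. If $y\le x$, then $\bar xy\le\bar xx\le\bar xx\,\bar xy=\bar xy$, so $\bar xy$ would be idempotent. Under (O2), $(x,y)$ is $(nx,px)$ or $(xn,xp)$ for idempotents $n<p$. Under (O3), $y=qx$ for the idempotent $q=(i(y),d(y),j(y))$, which is positive. Case (O4) is dual. Hence $X\cong X_{\G_X}$.

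Finally, let $X=X_\G$. By \eqref{product}, its idempotents are the elements over $\kappa$, and its $\gamma$-classes are the sets of elements over a fixed arrow. So $X/\gamma\cong G$, and the notation $[x]$ is consistent. The colours are recovered by \eqref{product}, (O3) and (O4), and $P$ is recovered by (O1).
\end{proof}

\section{Residuated chains vs.\ residuated bunches}\label{secRes}

From now on $X=X_\G$. The positive idempotent of level $u$ is denoted by $p_u$; it exists if and only if $u\notin\kappa_-$. The negative one is denoted by $n_u$; it exists if and only if $u\in\kappa_-\cup\kappa_L\cup\kappa_R$.

\begin{definition}
An arrow $g\notin\kappa$ \emph{dies at} $v$ if $d(g)<v$ and $g^v=v$. An interval $[u,v]$ of $\kappa$ is \emph{faithful} if no arrow with an end in $[u,v)$ dies at $v$. A level $v$ is \emph{discrete} if there is a greatest negative loop $a_v$ at $v$, and $a_v$ dies at every $w>v$. Consider two conditions on a level $u$.
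\begin{itemize}
\item[(R1)] There is a greatest level $v<u$ outside $\kappa_-$; the interval $[v,u]$ is faithful; and for each $g\in G_u$ there is a least $w\in[v,u]$ such that $g$ has a lift in $G_w$.
\item[(R2)] There is a level $v\ge u$ such that $[u,v]$ is faithful and either
\begin{itemize}
\item[(a)] $v>u$, $(u,v)\subseteq\kappa_+$ and $v\notin\kappa_+$, or
\item[(b)] $(u,v]\subseteq\kappa_+$ and $v$ is discrete.
\end{itemize}
\end{itemize}
The bunch is \emph{residuated} if (R1) holds at every $u\in\kappa_-\cup\kappa_L\cup\kappa_R$ and (R2) holds at every $u\in\kappa_+\cup\kappa_L\cup\kappa_R$.
\end{definition}

Inverting arrows shows that (R1) and (R2) are unchanged on passing to the opposite bunch. We shall use three observations.

First, if $[u,v]$ is not faithful, then some arrow with \emph{both} ends in $[u,v)$ dies at $v$. Indeed, if the lower end of a witness is below $u$, pass to its image with lower end $u$. By inversion, the witness may be taken positive or negative as we please.

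Second, if $g\in G_v$ dies at every $w>v$, then $\theta_g$ is the identity above $v$, so $g$ is a loop. Hence, for discrete $v$, the loop $a_v$ is the lower cover of $v$ in the whole layer $G_v$.

Third, by (O1) and (O4),
\begin{equation}\label{dies}
\text{if $[y]$ is negative, then}\qquad y>n_v\iff [y]\text{ dies at }v.
\end{equation}

\begin{lemma}\label{cover}
Let $e$ be an idempotent of level $u\notin\kappa_R$.
\begin{enumerate}
\item $e$ has a lower cover in $eX$ if and only if {\rm(R2)} holds at $u$. The cover is $n_v$ in case {\rm(a)}, and the only element of $eX$ over $a_v$ in case {\rm(b)}.
\item $e$ has a lower cover in $eX$ if and only if it has one in $eXe$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $eX$ consists of the elements $y$ with $d(y)>u$, and those with $d(y)=u$ and $i(y)=i(e)$. Its subset $N=\{y\in eX:y<e\}$ consists of the idempotents $n_w$ with $w>u$ and the elements of $eX$ over negative arrows.

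(1) By \eqref{dies}, $n_v=\max N$ holds exactly when $v>u$, there is no $n_w$ with $u<w<v$, and $[u,v]$ is faithful. This is case (a).

Suppose that $b=\max N$ lies over a negative arrow $g\in G_v$. By \eqref{dies}, $(u,v]\subseteq\kappa_+$, and $g$ dies at every $w>v$ outside $\kappa_+$. It also dies at every $w>v$ in $\kappa_+$, for otherwise the element over $g^w$ would lie in $N$ and exceed $b$ by (O3). So $g$ is a loop, and by (O1) it is the greatest negative loop at $v$. If a negative arrow $h$ with both ends in $[u,v)$ died at $v$, then $g^{-1}h=g^{-1}$ would be positive, and some element of $N$ over $h$ would exceed $b$. Thus case (b) holds.

Conversely, assume (b), and let $b\in eX$ lie over $a_v$. By \eqref{dies}, $b$ exceeds every $n_w\in N$. Let $y\in N$ lie over a negative arrow $h\in G_w$. If $w>v$, then $a_v^{-1}h=h$, so $y<b$. If $w\le v$, then $h^v$ is negative by faithfulness, so $h^v\le a_v$. If this inequality is strict, then $y<b$ by (O1). If it is an equality, then either $y=b$, or $w<v\in\kappa_+$ and $y<b$ by (O3).

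(2) It suffices to bound each $y\in N\setminus eXe$ from above by an element of $N\cap eXe$. As $u\notin\kappa_R$, we have $c(y)<u\le d(y)$. Hence $ye$ lies over the image of $[y]$ with codomain $u$, and the domain $w$ of this image exceeds $u$. If $e$ is positive, then $y\le ye<e$. If $e$ is negative, then $n_w$ exists by (G4). The arrow $[y]$ does not die at $w$, so $y<n_w<e$ by \eqref{dies}.
\end{proof}

For a proper image $g$, let $\Lambda_g$ be the set of all elements over proper lifts of $g$.

\begin{lemma}\label{fibre}
The following are equivalent:
\begin{enumerate}
\item $\Lambda_g$ has a greatest element for every proper image $g$ with $d(g)\in\kappa_-\cup\kappa_R$;
\item {\rm(R1)} holds at every $u\in\kappa_-\cup\kappa_R$.
\end{enumerate}
Suppose they hold, and use the notation of {\rm(R1)}. Then the transitions into $G_u$ from the levels in $[v,u)$ are injective, and $\max\Lambda_g$ is the greatest element over the lift of $g$ in $G_w$.
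\end{lemma}

\begin{proof}
We first derive injectivity from the first two clauses of (R1), assumed at all levels in $\kappa_-\cup\kappa_R$. Let $h_1,h_2\in G_w$ with $v\le w<u$, and suppose $h_1^u=h_2^u=g$. The level $u'=c(g)$ has the colour of $u$. The interval $(c(h_1),u')$ is the $\theta_{h_1}$-image of $(w,u)$, so it lies in $\kappa_-$. The arrow $h_1^{-1}h_2$ has domain $c(h_1)$ and has the image $u'$. By the faithfulness required at $u'$, it is an identity, and so $h_1=h_2$.

Assume (1). The set $\Lambda_u$ is a submonoid, so its greatest element is a positive idempotent $p_v$ with $v<u$. Since $\Lambda_u$ contains every $p_w$ with $w<u$, the level $v$ is the greatest one below $u$ outside $\kappa_-$. A positive arrow with both ends in $[v,u)$ that died at $u$ would give an element of $\Lambda_u$ above $p_v$. So $[v,u]$ is faithful.

The third clause of (R1) is trivial if $g\in G_u$ has no proper lift or has a lift in $G_v$. Otherwise let $\max\Lambda_g$ lie over $h\in G_w$, so that $v<w<u$ and $w\in\kappa_-$. By injectivity, a lift of $g$ at a level in $[v,w)$ would be a proper lift of $h$. By (O4) it would give a larger element of $\Lambda_g$. So $w$ is least.

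Assume (2), and let $g\in G_u$ be a proper image. The level $w$ of (R1) is below $u$. Let $h\in G_w$ be the unique lift of $g$, and let $b$ be the greatest element over $h$. The lifts of $g$ at levels in $(w,u)$ are proper images of $h$ with ends in $\kappa_-$, so the elements over them are below $b$. Lifts at levels below $w$ exist only if $w=v$. They are then proper lifts of $h$, and $\eps(b)>0$ because $v\notin\kappa_-$. So the elements over them are below $b$ as well.
\end{proof}

\begin{theorem}\label{residuated}
$X_\G$ is a residuated chain if and only if $\G$ is residuated.
\end{theorem}

\begin{proof}
For an idempotent $e$ put
\[
\fl z_e=\max\{y\in eX:y\le z\}\quad(z\in X),\qquad F_e(z)=\{y:ey=z\}\quad(z\in eX).
\]
If $e\ld z$ exists, then $\fl z_e=e(e\ld z)$. For $z\in eX$, the residual $e\ld z$ exists if and only if $F_e(z)$ has a greatest element, and then the two are equal. If $e=x\bar x$, $e'=\bar xx$ and $\fl z_e$ exists, then by \eqref{iso} the inequality $xy\le z$ is equivalent to $e'y\le\bar x\fl z_e$. Hence all residuals $x\ld z$ exist if and only if all $\fl z_e$ and all $\max F_e(z)$ exist, and then
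\begin{equation}\label{resformula}
x\ld z=\max F_{\bar xx}\bigl(\bar x\,\fl z_{x\bar x}\bigr).
\end{equation}

\emph{The elements $\fl z_e$.} If $e\le t$, then $\fl z_e=ez$. If $u\in\kappa_R$, then $p_uX=n_uX$, so $\fl z_{p_u}=n_uz$. There remains $p=p_u$ with $u\in\kappa_+\cup\kappa_L$ and $z\notin pX$. Put $x=pz>z$. For $y\in pX$, the inequality $y\le z$ is equivalent to $y<x$. So $\fl z_p$ is the lower cover of $x$ in $pX$, if there is one.

We have $x\bar x=p$, and $c(x)\notin\kappa_R$ by (G4). Put $e'=\bar xx$. By \eqref{iso} and Lemma~\ref{cover}(2), the following are equivalent: $x$ has a lower cover in $pX$; $e'$ has one in $e'X$; $e'$ has one in $e'Xe'$; $p$ has one in $pXp$; $p$ has one in $pX$. Since $z=t$ is allowed, all $\fl z_e$ exist if and only if (R2) holds on $\kappa_+\cup\kappa_L$.

\emph{The sets $F_e(z)$.} If $e\ge t$, then $\max F_e(z)=z$. Let $e=n_u$. If $d(z)>u$, then $F_e(z)=\{z\}$. Let $d(z)=u$ and $g=[z]$. If $u\in\kappa_L$, then $\max F_e(z)=(1,g,j(z))$ by (O2) and (O3). If $u\in\kappa_-\cup\kappa_R$, then $F_e(z)=\{z\}$, except when $g$ is a proper image and $j(z)=-1$. In that case $F_e(z)=\{z\}\cup\Lambda_g$, and $z$ is its least element. By Lemma~\ref{fibre}, all the maxima exist if and only if (R1) holds on $\kappa_-\cup\kappa_R$.

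Applying this to the opposite bunch as well gives the theorem.
\end{proof}

We record the following values from the proof. Here $v$ is the level in (R1), and $b_u$ is the lower cover of $p_u$ described in Lemma~\ref{cover}.
\begin{equation}\label{values}
n_u\ld t=\begin{cases}p_u&\text{if }u\in\kappa_L,\\ p_v&\text{if }u\in\kappa_-\cup\kappa_R,\end{cases}
\qquad
p_u\ld t=\begin{cases}n_u&\text{if }u\in\kappa_R,\\ b_u&\text{if }u\in\kappa_+\cup\kappa_L.\end{cases}
\end{equation}

\section{Involutive chains vs.\ involutive bunches}\label{secInv}

\begin{definition}
A bunch is \emph{involutive} if the following hold.
\begin{itemize}
\item[(I1)] Every $u\in\kappa_-$ has a lower cover $u\dn\in\kappa_+\cup\{o\}$, and $\varsigma_{u\dn\to u}$ is injective.
\item[(I2)] Every $u\in\kappa_+$ is discrete or has an upper cover $u\up\in\kappa_-$.
\item[(I3)] Every $u\in\kappa_L$ has covers $u\up\in\kappa_L$ and $u\dn\in\kappa_L\cup\{o\}$, and $\varsigma_{u\dn\to u}$ is injective. Every arrow with both ends in $\kappa_L$ is a proper image. The same holds with $R$ in place of $L$.
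\end{itemize}
An element $f\in X_\G$ is \emph{admissible} in the following four cases.
\begin{itemize}
\item[(F1)] $o\up$ does not exist or lies in $\kappa_+$, and $f$ lies over a loop at $o$.
\item[(F2)] $o\up\in\kappa_-$, and $f$ lies over the image in $G_{o\up}$ of a loop at $o$.
\item[(F3)] $o\up\in\kappa_L$, and $f=(-1,g,0)$ for an arrow $g$ from $o\up$ to $o$.
\item[(F4)] $o\up\in\kappa_R$, and $f=(0,g,-1)$ for an arrow $g$ from $o$ to $o\up$.
\end{itemize}
\end{definition}

The elements over loops at $o$ are exactly the invertible ones. So in case (F1) $f$ is invertible, and in case (F2) it is the product of $n_{o\up}$ and an invertible element. Passing to the opposite bunch preserves (I1)--(I3), (F1) and (F2), and interchanges (F3) and (F4).

\begin{lemma}\label{sufficient}
If $\G$ is involutive, then $X_\G$ is residuated and every admissible element is dualizing.
\end{lemma}

\begin{proof}
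Condition (R1) holds with $v=u\dn$. Condition (R2) holds with $v=u$ if $u$ is discrete, and with $v=u\up$ otherwise. So $X$ is residuated.

By symmetry we may exclude (F4). Put $f_0=t$ in case (F1), and $f_0=n_{o\up}$ in cases (F2) and (F3). In the latter two cases $f_0$ is the lower cover of $t$, by Lemma~\ref{cover}. We compute $x^*=x\ld f_0$.

By (I3), $\kappa_R$ is the set of levels whose upper cover lies in $\kappa_R$. The levels whose upper cover lies in $\kappa_L$ are those of $\kappa_L$, together with $o$ in case (F3). The maps $\theta_g$ preserve covers. Hence, by (G4), if one end of an arrow lies in one of these two sets, then so does the other. Every remaining arrow carries a single element.

For $g\in G_u$ write $g^\uparrow$ for its image in $G_{u\up}$, and $g^\downarrow$ for its lift in $G_{u\dn}$. We claim that $x^*$ is given by Table~\ref{tabStar}. Exactly one row applies to each $x$; note that the transition out of a discrete level is never injective.

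\begin{table}[ht]
\caption{}\label{tabStar}
\begin{tabular}{c|l|l}
 & $x=(i,g,j)$, $u=d(g)$ & $x^*$\\ \hline
1 & $u=o$, in case (F1) & the element over $g^{-1}$\\
2 & $u\in\kappa_+$ is discrete & the element over $g^{-1}a_u$\\
3 & $u\up\in\kappa_-$ & the element over $(g^\uparrow)^{-1}$\\
4 & $u\in\kappa_-$, $g$ is a proper image & the element over $(g^\downarrow)^{-1}$\\
5 & $u\in\kappa_-$, $g$ is not a proper image & the element over $g^{-1}$\\
6 & $u\in\kappa_L$, $i=-1$ & the greatest element over $g^{-1}$\\
7 & $u\up\in\kappa_L$, $i\ge0$ & $(-1,(g^\uparrow)^{-1},0)$\\
8 & $u\in\kappa_R$, $j=1$ & $(0,g^{-1},-1)$\\
9 & $u\in\kappa_R$, $j=-1$ & $(0,(g^\downarrow)^{-1},1)$
\end{tabular}
\end{table}

We use \eqref{resformula}, taking for $\bar x$ the greatest element over $g^{-1}$. Put $e=x\bar x$, $e'=\bar xx$ and $z=\bar x\fl{f_0}_e$. By Lemma~\ref{cover} and the proof of Theorem~\ref{residuated}, $\fl{f_0}_e$ is $t$ in row~1, the element over $a_u$ in row~2, $n_{u\up}$ in rows 3 and 7, and $n_u$ in the other rows. Except in rows 4 and 9, $z$ is therefore the listed element. It equals $\max F_{e'}(z)$ for the following reasons.
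\begin{itemize}
\item In rows 3 and 7, $d(z)$ is above the level of $e'$.
\item In rows 6 and 8, $e'$ is positive.
\item In rows 1, 2 and 5, either $e'$ is positive, or its level is in $\kappa_-$ and $[z]$ is not a proper image.
\end{itemize}
In rows 4 and 9, $e'$ is negative, $z$ lies over the proper image $g^{-1}$, and $j(z)=-1$. Lemma~\ref{fibre} then gives the listed element.

Now we read off the range of $x\mapsto x^*$. Rows 1 and 2 map the elements with domain $u$ bijectively onto those with codomain $u$. For $u\up\in\kappa_-$, rows 3--5 map the elements with domain in $\{u,u\up\}$ bijectively onto those with codomain in $\{u,u\up\}$, by (I1). By (I3), rows 6 and 7 give each element with codomain in $\kappa_L$ exactly once, and rows 8 and 9 do the same for $\kappa_R$. So $x\mapsto x^*$ is a bijection of $X$ in cases (F1) and (F2), and Lemma~\ref{dualizing} settles these cases.

In case (F3), $x\mapsto x^*$ is a bijection from $X$ onto $\{z:c(z)\ne o\}=Xf_0$. We have $f\bar f=f_0$ and $\bar ff=t$, so
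\[
xy\le f\iff xy\bar f\le f_0\iff y\bar f\le x^*\iff y\le x^*f .
\]
Thus $x^r=x^*f$. Right multiplication by $f$ is a bijection from $Xf_0$ onto $X$, so Lemma~\ref{dualizing} applies again.
\end{proof}

\begin{lemma}\label{necessary}
If $X_\G$ is residuated and $f$ is dualizing, then $\G$ is involutive and $f$ is admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: $f$ is admissible.} We have $f/f=t^{r\ell}=t$. Suppose that $e\ne t$ is an idempotent of level below $d(f)$. Then $ef=f$, so $e<t$ and $f\le e^r$. It follows that $ee^r=f$. This forces $d(e^r)=d(f)$, whence $e^r=ee^r=f=t^r$, a contradiction. So $d(f)$ is $o$ or $o\up$.

No idempotent $p>t$ satisfies $pf=f$. Hence $d(f)=o\up$ implies $o\up\in\kappa_-\cup\kappa_L$ and $i(f)=-1$. By the opposite argument, either $c(f)=o$, or $c(f)=o\up\in\kappa_-\cup\kappa_R$ and $j(f)=-1$.

Suppose that $f$ is not invertible. If $o\up$ lies in $\kappa_L$ or $\kappa_R$, we obtain (F3) or (F4). Otherwise $o\up\in\kappa_-$, and by symmetry we may assume $d(f)=o\up$. With $n=n_{o\up}$, the element $n^r=\max F_n(f)$ differs from $t^r=f$. So $[f]$ is a proper image. Then $c(f)=o\up$ too, and the lift is a loop at $o$. This is (F2).

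Suppose that $f$ is invertible. Then $t$ is dualizing by Lemma~\ref{dualizing}. If $o\up$ existed and lay outside $\kappa_+$, then \eqref{values} or its opposite would give $n_{o\up}\ld t=t$ or $t/n_{o\up}=t$. This is impossible, so (F1) holds.

\emph{Step 2: $x\mapsto x\ld t$ is injective on $\{x:d(x)\ne o\}$.} We find $k\in X$ such that
\[
z\le f\iff zk\le t\qquad\text{whenever }d(z)\ne o .
\]
In cases (F1) and (F4) take $k=\bar f$. Then $fk=t$, and $zk\ne t$ because $d(zk)\neq o$. In case (F3) take $k=\bar f$ again; now $fk\le t$ and $kf=t$. In case (F2) write $f=n_{o\up}k^{-1}$ with $k$ invertible, and note that $zk\in n_{o\up}X$.

If $d(x)\neq o$, it follows that $xy\le f$ is equivalent to $yk\le x\ld t$. So $x\ld t$ determines $x^r$, and hence $x$. By the opposite argument, $x\mapsto t/x$ is injective on $\{x:c(x)\neq o\}$. Below we combine these two facts with \eqref{values} and its opposite.

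\emph{Step 3: lower covers.} Let $u\in\kappa_-\cup\kappa_L\cup\kappa_R$, and let $v$ be as in (R1). One of $n_u\ld t$ and $t/n_u$ equals $p_v$. A level $w\in(v,u)$ would lie in $\kappa_-$ and satisfy $n_w\ld t=t/n_w=p_v$, contrary to Step~2. So $v=u\dn$, and $\varsigma_{u\dn\to u}$ is injective by Lemma~\ref{fibre} or its opposite.

If $u\in\kappa_-\cup\kappa_R$, then $v\notin\kappa_L$, since otherwise $n_v\ld t=p_v=n_u\ld t$. By the opposite argument, if $u\in\kappa_-\cup\kappa_L$, then $v\notin\kappa_R$. In particular (I1) holds.

\emph{Step 4: upper covers.} Let $u\in\kappa_+\cup\kappa_L\cup\kappa_R$, and let $v$ be as in (R2). Any level $w\in(u,v]\cap\kappa_+$ satisfies (R2) with the same $v$ and the same alternative. Then $p_w\ld t=t/p_w$ would coincide with $p_u\ld t$ or with $t/p_u$. So there is no such $w$. Hence either $v=u$ is discrete, or $v=u\up\notin\kappa_+$.

Let $u\in\kappa_+$ and $v=u\up$. If $v\in\kappa_R$, then $p_v\ld t=n_v=p_u\ld t$, which is impossible. The case $v\in\kappa_L$ is opposite. This proves (I2). A discrete level cannot be the lower cover of a level outside $\kappa_+$, by the injectivity in Step~3. So (I2) and Step~3 show that $u\dn\in\kappa_L\cup\{o\}$ for $u\in\kappa_L$, and likewise for $R$.

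Let $u\in\kappa_L$, and suppose that $u$ is discrete. Then $p_u\ld t=(1,a_u,0)$. The element $x=(-1,a_u^{-1},0)$ satisfies $x>p_u$ and $x\cdot(1,a_u,0)=n_u<t$. So $x\ld t=p_u\ld t$, a contradiction. Therefore $u\up$ exists and lies outside $\kappa_+$. By what we know about lower covers, $u\up\in\kappa_L$.

\emph{Step 5: lifts.} Let $g$ have both ends in $\kappa_L$, and put $x=(-1,g,0)$ and $x_1=(1,g,0)$. Since $t/x\ne t/x_1$, there is a $y$ with $yx\le t<yx_1$. If $c(y)\ge d(g)$, then $yx=yx_1$ by \eqref{product}. So $c(y)<d(g)$. The elements $yx$ and $yx_1$ lie over the same arrow $[y]g$, which by (O1) must be an identity. Thus $g$ is the inverse of a proper image of $[y]$, and so it is a proper image itself. With the opposite statements for $\kappa_R$, this proves (I3).
\end{proof}

\section{The representation theorem}\label{secMain}

We now collect the results of the previous sections. Part (C) is the noncommutative form of \cite[Theorem~8.1]{Jenei}, and parts (A) and (B) extend it to all regular chains.

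\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[\bf(A)] The constructions $\G\mapsto X_\G$ and $X\mapsto\G_X$ are mutually inverse up to isomorphism. They give a one-to-one correspondence between bunches of layer groupoids and regular tomonoids. Under it, the residuated bunches correspond to the regular residuated chains, whose residuals are given by \eqref{resformula} and its opposite.
\item[\bf(B)] $(X_\G,f)$ is an involutive FL-chain if and only if $\G$ is involutive and $f$ is admissible. Up to isomorphism, these are exactly the regular involutive FL-chains.
\item[\bf(C)] Every odd or even involutive FL-chain is isomorphic to $(X_\G,f)$ for an involutive bunch $\G$, unique up to isomorphism, where $\G$ and $f$ are as in the corresponding row of Table~\ref{tabMain}. Conversely, every involutive bunch satisfying the condition in a row yields a chain of the type in that row.
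\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{}\label{tabMain}
\begin{tabular}{l|l|l}
type & condition on $\G$ & $f$\\ \hline
odd & $o\up$ does not exist or lies in $\kappa_+$ & $t$\\
even, $f$ not idempotent & $o$ is discrete & $(0,a_o,0)$\\
even, $f$ idempotent & $o\up\in\kappa_-$ & $n_{o\up}$
\end{tabular}
\end{table}

\begin{proof}
Part (A) follows from Lemmas~\ref{construct} and~\ref{decompose} and Theorem~\ref{residuated}. Part (B) then follows from Lemmas~\ref{sufficient} and~\ref{necessary}.

For (C), by Theorem~\ref{regular} and (B), it remains to decide when an admissible $f$ equals $t$ or is the lower cover of $t$. The element $t$ is admissible exactly under the condition of the first row. If $o\up$ exists and lies outside $\kappa_+$, then $n_{o\up}$ is the lower cover of $t$, and it is admissible only in case (F2). In case (F1), Lemma~\ref{cover} shows that a lower cover of $t$ is invertible exactly when $o$ is discrete, and that it then lies over $a_o$. Finally, if $o$ is discrete, then the injectivity in (I1) and (I3) shows that $o\up$ does not exist or lies in $\kappa_+$. So $(0,a_o,0)$ is admissible.
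\end{proof}

For an odd or even chain, let $\kappa_J$ consist of the discrete levels in $\kappa_+$, together with $o$ if the second row of Table~\ref{tabMain} applies. Then $x^r$ is given by Table~\ref{tabStar}, with row~2 used for all $u\in\kappa_J$. Indeed, in the second row of Table~\ref{tabMain} we have $x^r=x^*f$, and $x^*f=x^*$ unless $d(x)=o$. The opposite table gives $x^\ell$.

\begin{corollary}\label{cyclic}
An odd or even involutive FL-chain is cyclic if and only if $\kappa_L=\kappa_R=\emptyset$ and no arrow joins a level in $\kappa_J$ to a level outside $\kappa_J$.
\end{corollary}

\begin{proof}
If $u\in\kappa_L$, then $n_u^r=p_u$ and $n_u^\ell=p_{u\dn}$. The case of $\kappa_R$ is opposite. So let $\kappa_L=\kappa_R=\emptyset$, and let $x$ lie over an arrow $g$ from $u$ to $v$.

If $u,v\in\kappa_J$, then $g^{-1}a_ug=a_v$, because conjugation by $g$ is an isomorphism of $o$-groups. Hence $x^r=x^\ell$. If $u,v\notin\kappa_J$, note that $u\up\in\kappa_-$ is equivalent to $v\up\in\kappa_-$, and that the ends of a proper image have the same colour. So Table~\ref{tabStar} and its opposite agree at $x$. If $u\in\kappa_J$ and $v\notin\kappa_J$, then $x^r$ lies over $g^{-1}a_u$, whereas $x^\ell$ lies over $g^{-1}$.
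\end{proof}

\begin{corollary}\label{groups}
\leavevmode
\begin{enumerate}
\item $X_\G$ is a union of groups if and only if all arrows are loops, that is, $\G$ is a direct system of $o$-groups over a coloured chain.
\item An odd or even involutive FL-chain without an infinite ascending sequence of positive idempotents is cyclic, and its bunch is a direct system of $o$-groups.
\item An involutive FL$_e$-chain is regular if and only if $f=f_0k$, where $k$ is invertible and $f_0$ is a dualizing element that makes the chain odd or even.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An element of a subgroup lies over a loop. Conversely, for fixed $i$, $j$ and $u$, the triples $(i,g,j)$ with $g$ a loop at $u$ form a group.

(2) By (I1), $\kappa$ has no infinite ascending sequence. So $\kappa_L=\kappa_R=\emptyset$ by (I3). An arrow $g$ with $d(g)<c(g)$ would give the sequence $d(g)<\theta_g(d(g))<\theta_g^2(d(g))<\cdots$. Hence all arrows are loops, and Corollary~\ref{cyclic} applies.

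(3) Commutativity forces $\kappa_L=\kappa_R=\emptyset$, so only (F1) and (F2) can occur. The converse is Theorem~\ref{regular}.
\end{proof}

\begin{example}
We first locate some known classes.
\begin{itemize}
\item The chain $X_\G$ is commutative exactly when all arrows are loops, the groups are abelian, and $\kappa_L=\kappa_R=\emptyset$. In this case Theorem~\ref{main}(C) is Jenei's theorem. A member of his set $\kappa_I$, with its groups $H_u\le G_u$, corresponds to two consecutive levels $u$ and $u\up\in\kappa_-$ with their injective transition.
\item The $o$-groups are the chains with $\kappa=\{o\}$.
\item The idempotent residuated chains are given by the residuated bunches with $G=\kappa$.
\end{itemize}
\end{example}

\begin{example}
Let $\kappa=\{0,1,2,\dots\}$, with exactly one arrow $(m,k)$ from $m$ to $k$. Put $(m,k)^w=(w,k+w-m)$ and $P=\{(m,k):m\le k\}$. The difference $k-m$ is additive under the product, so (G3) holds. The transitions are injective, and the proper images are the arrows with both ends nonzero.
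\begin{itemize}
\item Keep only the arrows with $m\equiv k\pmod 2$. Put the odd levels into $\kappa_+$ and the nonzero even levels into $\kappa_-$. This gives an odd cyclic involutive chain that is not a union of groups. So groupoids cannot be avoided in Theorem~\ref{main}(C), even for cyclic chains.
\item Keep all arrows, and put every nonzero level into $\kappa_L$. The bunch is involutive, and its only admissible element is $(-1,(1,0),0)$. This gives a regular involutive chain that is neither odd nor even for any choice of $f$. So Corollary~\ref{groups}(3) fails without commutativity.
\end{itemize}
\end{example}

\begin{example}
Both obstructions in Corollary~\ref{cyclic} occur. For the first, take $G=\kappa$, where $\kappa$ consists of $o$ followed by a copy of $\mathbb Z$ coloured $L$.

For the second, let $A$ be the group of finitely supported integer sequences $(\alpha_0,\alpha_1,\dots)$, ordered by the last nonzero term. Let $S:A\to A$ delete $\alpha_0$. Take $\kappa=\{0,1,2,\dots\}$ with all nonzero levels in $\kappa_+$, and arrows $(m,\alpha,k)$ from $m$ to $k$ for $\alpha\in A$. Composition adds the middle entries, and $(m,\alpha,k)^{m+1}=(m+1,S\alpha,k+1)$. Let $P$ consist of the arrows with $m<k$, and those with $m=k$ and $\alpha\ge0$.

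The map $S$ is isotone, and if $gh$ is a loop, then $hg$ is a loop with the same middle entry. So (G3) holds. Every level is discrete, and hence $f=t$ gives an odd involutive chain. Its idempotents commute. Yet it is not cyclic, because arrows join $o\notin\kappa_J$ to $1\in\kappa_J$.
\end{example}

\begin{remark}
By Lemma~\ref{construct}, no non-regular chain arises from a bunch. The three-element MV-chain is an example, and our results say nothing about such chains. For residuated lattices, regularity is expressed by the single identity $x\,((x\ld x)/x)\,x=x$, because $(x\ld x)/x$ is the greatest $y$ with $xyx\le x$. So Theorem~\ref{main} describes all chains in the variety defined by this identity. By Theorem~\ref{regular}, the identity holds in every subdirect product of odd or even involutive FL-chains.
\end{remark}

\end{document}
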